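\documentclass[11pt]{amsart}
\usepackage{amsfonts,latexsym,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
{\theoremstyle{definition} \newtheorem{defin}[theorem]{Definition}}

\numberwithin{equation}{section}

\newcommand{\Cbb}{{\mathbb{C}}}
\newcommand{\Pbb}{{\mathbb{P}}}
\newcommand{\Rbb}{{\mathbb{R}}}
\newcommand{\Zbb}{{\mathbb{Z}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\qede}{\hfill$\lrcorner$}

\title{Segre classes from Newton-Okounkov bodies, by counting cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Aluffi's theorem expressing the Segre zeta function of a
homogeneous ideal as an integral over its Newton-Okounkov body. The body is exhausted by
unions of small cubes, which are counted by the Hilbert functions of the powers of the
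ideal. The formula then follows from the binomial series. No theorem on Newton-Okounkov
bodies is assumed.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

\subsection{}
Kushnirenko's theorem counts the solutions of a general system of polynomial equations by
the volume of a Newton polytope. Following Okounkov, Lazarsfeld and
Musta{\c{t}}{\u{a}} (\cite{LM}) and Kaveh and Khovanskii (\cite{KK}) extended it from
monomials to arbitrary linear systems, replacing the polytope with a convex body defined by
a valuation. Aluffi (\cite{AluPoly}) kept the monomials, and replaced the volume with an
integral that computes a whole Segre class. In~\cite{AluNO} he combined the two extensions
for subschemes of projective space. This note gives a simpler proof of that result.

Let $I\subseteq\Cbb[x_0,\dots,x_n]$ be a homogeneous ideal, defining a subscheme
$\iota:X\hookrightarrow\Pbb^n$, and let $\Delta(I)\subseteq\Rbb^{n+1}$ be its
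Newton-Okounkov body (Definition~\ref{def:NO}). For $a\in\Rbb^{n+1}$ we write
$|a|=a_0+\cdots+a_n$, whatever the signs of the coordinates. For real $t>0$, set
\[
F(t):=\int_{\Delta(I)}\frac{(n+1)!\,t^{n+1}}{(1+|a|t)^{n+2}}\,da\quad.
\]

\begin{theorem}[{\cite[Theorem~1.1]{AluNO}}]\label{thm:class}
The function $F$ has a power series expansion $\sum_{j\ge0}\rho_jt^j$ at $t=0$, and, with
$h$ the hyperplane class,
\[
\iota_*s(X,\Pbb^n)=\Big(1-\sum_{j=0}^n\rho_jh^j\Big)\cap[\Pbb^n]\quad.
\]
\end{theorem}

This is a truncation of a stronger statement. For $N\ge n$, the generators of $I$ define a
cone $X^{(N)}\subseteq\Pbb^N$. The {\em Segre zeta function\/} of~\cite{AluZeta} is the
power series $\zeta_I(t)$ such that, for every $N\ge n$, the class $s(X^{(N)},\Pbb^N)$
pushes forward to $\zeta_I(h)\cap[\Pbb^N]$.

\begin{theorem}[{\cite[Theorem~1.2]{AluNO}}]\label{thm:zeta}
The series $\zeta_I(t)$ converges near $0$ and continues analytically along the positive
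real axis, and
\[
F(t)=1-\zeta_I(t)\qquad\text{for all $t>0$.}
\]
\end{theorem}

By~\cite{AluZeta} the continuation is a rational function. We do not use this fact, and we
recover it in~\S\ref{ss:rat}.

\subsection{}
The only earlier proof we know is that of~\cite{AluNO}. It identifies the slices of
$\Delta(I)$ at large rational heights with Newton-Okounkov bodies of linear systems,
using~\cite[Proposition~A.1]{LM}. It computes their volumes as intersection indices,
using~\cite[Theorem~4.9]{KK}, and converts the indices into Segre classes. This gives
Theorem~\ref{thm:class}. Theorem~\ref{thm:zeta} takes a second argument, which extends the
valuation to more variables and compares the resulting bodies.

We work with one valuation and one body, and use neither slices nor intersection indices.
Counting cubes shows that each moment of the truncated body $\Delta(I)\cap\{|a|\le s\}$ is,
up to a constant, the degree of a blow-up of some $\Pbb^N$ along $X^{(N)}$. The binomial
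series assembles these moments into the integral, and all coefficients of $\zeta_I(t)$
appear at once. Apart from the definitions of the two sides, the geometric inputs are the
blow-up formula for Segre classes and the leading term of the Hilbert polynomial.

\subsection{}
Several ingredients have precedents. The polynomials $g_N(s)$ below and the use of cones to
reach the higher coefficients are in~\cite{AluNO}. The expansion~\eqref{eq:formal} is the
transformation between Segre classes and projective degrees
of~\cite[Proposition~3.1]{AluComp}, which is applied to cones in~\cite{AluTens}.
Lemma~\ref{lem:cubes} is in substance a case of the approximation theorem for semigroups,
\cite[Theorem~1.6]{KK}, which goes back to Khovanskii and Okounkov; weighted counts of
lattice points are derived from it in~\cite[Theorem~1.14]{KK}. Our case has a direct proof
because the semigroup contains the vertices of a unit cube, a variant of the unit simplex
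found in~\cite[Lemma~2.2]{LM}. Splitting a point into a large multiple of one element and a
remainder is a familiar device, cf.~\cite[\S3]{WN}. The growth of $\dim(I^k)_j$ along rays
is studied in its own right in~\cite{DRT} and, by means of~\cite{KK}, in~\cite{DT}.\smallskip

In~\S\ref{s:prelim} we relate $\zeta_I(t)$ to Hilbert functions. In~\S\ref{s:constr} we
recall the definition of $\Delta(I)$ and fill it with cubes. The moments are computed
in~\S\ref{s:moments} and summed in~\S\ref{s:zeta}.

\section{Preliminaries}\label{s:prelim}

\subsection{}
If $I=0$, then $\Delta(I)$ is empty and $\zeta_I(t)=1$, so we assume $I\ne0$. Write
\[
1-\zeta_I(t)=\sum_{j\ge0}\sigma_jt^j\quad,\qquad
g_N(s):=\sum_{j=0}^N\binom Nj\sigma_js^{N-j}\quad(N\ge0)\quad.
\]

\begin{lemma}\label{lem:hilb}
Let $N>n$, and let $J$ be the extension of $I$ to $\Cbb[x_0,\dots,x_N]$. Let $s$ be an
integer such that $I$ is generated in degrees $<s$. Then, as $k\to\infty$,
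\[
\dim(J^k)_{ks}=g_N(s)\,\frac{k^N}{N!}+O(k^{N-1})\quad.
\]
\end{lemma}

\begin{proof}
Let $B$ be the blow-up of $\Pbb^N$ along $X^{(N)}$, with exceptional divisor $E$, and let
$H$ be the pull-back of $h$. The Segre class of $X^{(N)}$ is the push-forward of
$E-E^2+E^3-\cdots$ (\cite[Corollary~4.2.2]{Ful}). Hence $\sigma_j=\int H^{N-j}(-E)^j$ for
$0\le j\le N$, and $g_N(s)=\int(sH-E)^N$.

The forms in $J_{s-1}$ cut out $X^{(N)}$ as a scheme. So $B$ is the closure in
$\Pbb^N\times\Pbb(J_{s-1}^\vee)$ of the graph of the rational map they define, and the two
hyperplane classes restrict to $H$ and $(s-1)H-E$ (\cite[\S4.4]{Ful}). The Segre embedding
therefore realizes $B$ as a projective variety of dimension $N$ and degree $g_N(s)$,
parametrized by the products $x_if$ with $f$ in a basis of $J_{s-1}$. These products span
$J_s$, so the Hilbert function of this variety is $k\mapsto\dim(J_s)^k$. Finally,
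$(J_s)^k=(J^k)_{ks}$, since $J$ is generated in degrees $\le s$.
\end{proof}

\section{Construction}\label{s:constr}

\subsection{}
Fix a nonzero linear form $\ell\in\Cbb[x_0,\dots,x_n]$ and a valuation $v$ of the function
field of~$\Pbb^n$, trivial on $\Cbb$, with value group $\Zbb^n$ (with any group ordering)
and residue field $\Cbb$. These are the conventions of~\cite{KK}, on which~\cite{AluNO}
relies. (The value group has to be all of $\Zbb^n$, since replacing $v$ by $2v$ multiplies
$F$ by $2^n$. The condition on the residue field is then automatic, by Abhyankar's
inequality.)

For a nonzero form $f$ of degree $j$, let $\nu(f)\in\Zbb^{n+1}$ be the point with
$|\nu(f)|=j$ whose last $n$ coordinates are $v(f/\ell^j)$. For $k\ge0$, let $\Gamma_k$ be
the set of values of $\nu$ on the nonzero forms in $I^k$. Then
\begin{equation}\label{eq:values}
\Gamma_k+\Gamma_l\subseteq\Gamma_{k+l}\quad,\qquad
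\#\{\gamma\in\Gamma_k:|\gamma|=j\}=\dim(I^k)_j\quad.
\end{equation}
The inclusion holds because $\nu$ takes products to sums. The equality holds because the
residue field is $\Cbb$, so that the filtration of $(I^k)_j$ by $v$ has a one-dimensional
quotient for each value attained.

\begin{defin}[{\cite[\S3.1]{AluNO}}]\label{def:NO}
The {\em Newton-Okounkov body\/} $\Delta=\Delta(I)$ is the set of $a\in\Rbb^{n+1}$ such that
$(a,1)$ lies in the closed convex cone spanned by the points $(\gamma,k)$ with $k\ge0$ and
$\gamma\in\Gamma_k$.
\qede\end{defin}

Thus $\Delta$ is closed and convex, and $|a|\ge0$ on $\Delta$. The points $(\gamma,k)$ form
a semigroup, so their positive rational multiples are dense in the cone. It follows that
the points $\gamma/k$, with $k\ge1$ and $\gamma\in\Gamma_k$, form a dense subset
of~$\Delta$.

\subsection{}
The differences $\nu(f')-\nu(f)$ form a subgroup of $\Zbb^{n+1}$. It contains
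$\nu(\ell)=(1,0,\dots,0)$ and projects onto the value group $\Zbb^n$, so it is all of
$\Zbb^{n+1}$. For $i=0,\dots,n$, choose forms $f_i,f'_i$ such that $\nu(f'_i)-\nu(f_i)$ is
the $i$-th standard basis vector. Multiply a fixed nonzero form in $I$ by one of $f_i,f'_i$
for each $i$. The values of the $2^{n+1}$ resulting forms are the vertices of a translate
$Q$ of $[0,1]^{n+1}$. So $Q$ is a {\em unit cube with all its vertices in~$\Gamma_1$.\/}

\begin{lemma}\label{lem:cubes}
For all $k\ge0$ we have $\Gamma_k+Q\subseteq(k+1)\Delta$. If $a$ is an interior point of
$\Delta$, then $(k+1)a\in\Gamma_k+Q$ for all $k\gg0$.
\end{lemma}

\begin{proof}
For $\gamma\in\Gamma_k$, the vertices of $\gamma+Q$ lie in $\Gamma_{k+1}$, and hence in the
convex set $(k+1)\Delta$. This proves the first claim.

Let $a$ be an interior point, and let $q_0$ be the center of $Q$. For small $\eps\in(0,1)$
we have $a=(1-\eps)b+\eps q_0$ with $b\in\Delta$. Moving $b$ to a nearby point $\gamma/l$,
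with $\gamma\in\Gamma_l$, we get
\[
a=(1-\eps)\,\gamma/l+\eps q\quad,\qquad\text{with $q$ interior to $Q$.}
\]
Put $i=\lfloor(k+1)(1-\eps)/l\rfloor$ and $j=k+1-il$. As $k\to\infty$,
\[
j=(k+1)\eps+O(1)\quad,\qquad(k+1)a-i\gamma=(k+1)\eps q+O(1)\quad,
\]
so $(k+1)a-i\gamma\in jQ$ for $k\gg0$. The cube $jQ$ is tiled by the translates of $Q$ by
sums of $j-1$ vertices of $Q$, and these sums lie in $\Gamma_{j-1}$. Therefore
\[
(k+1)a\in\Gamma_{il}+\Gamma_{j-1}+Q\subseteq\Gamma_k+Q\quad.\qedhere
\]
\end{proof}

\section{From the Newton-Okounkov body to degrees of blow-ups}\label{s:moments}

From now on $s$ is any integer so large that $I$ is generated in degrees $<s$ and
$0\le|q|\le s$ for all $q\in Q$. Let $\Delta_{\le s}:=\{a\in\Delta:|a|\le s\}$.

\begin{prop}\label{prop:moments}
For $m\ge0$ and $N=n+1+m$,
\[
\int_{\Delta_{\le s}}\frac{(s-|a|)^m}{m!}\,da=\frac{g_N(s)}{N!}\quad.
\]
In particular, $\Delta_{\le s}$ has finite volume.
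\end{prop}

\begin{proof}
Let
\[
S_k:=\{\gamma\in\Gamma_k:|\gamma|\le ks\}\quad,\qquad D_k:=\tfrac1{k+1}(S_k+Q)\quad.
\]
By Lemma~\ref{lem:cubes}, $D_k\subseteq\Delta_{\le s}$. If $a$ is interior to $\Delta$ and
$|a|<s$, then $a\in D_k$ for $k\gg0$: indeed the lemma gives $(k+1)a\in\gamma+Q$ with
$\gamma\in\Gamma_k$, and $|\gamma|\le(k+1)|a|\le ks$ for $k\gg0$. This applies to almost
every point of $\Delta_{\le s}$, as the boundary of a convex set has measure zero. By
Fatou's lemma and the inclusion $D_k\subseteq\Delta_{\le s}$, the integral in the statement
is the limit of the corresponding integrals over $D_k$.

The cubes $\gamma+Q$ have disjoint interiors, so substituting $a=(\gamma+q)/(k+1)$ gives
\[
(k+1)^N\int_{D_k}\frac{(s-|a|)^m}{m!}\,da
=\sum_{\gamma\in S_k}\int_Q\frac{(ks-|\gamma|+s-|q|)^m}{m!}\,dq\quad.
\]
On the other hand, with $J$ as in Lemma~\ref{lem:hilb}, the ideal $J^k$ consists of the
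polynomials in the $m+1$ variables $x_{n+1},\dots,x_N$ with coefficients in $I^k$.
By~\eqref{eq:values},
\[
\dim(J^k)_{ks}=\sum_{\gamma\in S_k}\binom{ks-|\gamma|+m}m\quad.
\]
In both sums the term indexed by $\gamma$ is $(ks-|\gamma|)^m/m!+O(k^{m-1})$, uniformly
in~$\gamma$, and by~\eqref{eq:values} there are $O(k^{n+1})$ terms. So the two sums differ
by $O(k^{N-1})$. Divide by $k^N$, let $k\to\infty$, and apply Lemma~\ref{lem:hilb}.
\end{proof}

\section{From degrees of blow-ups to the Segre zeta function}\label{s:zeta}

\subsection{}
It remains to expand both sides of Theorem~\ref{thm:zeta} in terms of the functions
$t^N/(1+st)^{N+1}$.

\begin{proof}[Proof of Theorems~\ref{thm:class} and~\ref{thm:zeta}]
For $0\le u\le s$, write $1+ut=(1+st)-(s-u)t$. The binomial series gives, for $j\ge0$,
\begin{equation}\label{eq:binom}
\frac{t^j}{(1+ut)^{j+1}}=\sum_{N\ge j}\binom Nj(s-u)^{N-j}\frac{t^N}{(1+st)^{N+1}}\quad.
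\end{equation}
On the half-plane $\operatorname{Re}t>-1/(2s)$ the ratio $st/(1+st)$ has modulus $<1$, so
the series converges there, uniformly in $u$ and locally uniformly in $t$.

Take $u=0$, multiply by $\sigma_j$, and sum over $j$. We obtain the identity of formal
power series
\begin{equation}\label{eq:formal}
1-\zeta_I(t)=\sum_{N\ge0}g_N(s)\frac{t^N}{(1+st)^{N+1}}\quad.
\end{equation}
Next take $j=n+1$ and $u=|a|$ in~\eqref{eq:binom}, multiply by $(n+1)!$, and integrate term
by term over $\Delta_{\le s}$. By Proposition~\ref{prop:moments},
\[
\int_{\Delta_{\le s}}\frac{(n+1)!\,t^{n+1}}{(1+|a|t)^{n+2}}\,da
=\sum_{N>n}g_N(s)\frac{t^N}{(1+st)^{N+1}}\quad,
\]
with locally uniform convergence on the half-plane. Thus the right-hand side
of~\eqref{eq:formal} is a holomorphic function on the half-plane, with Taylor series
$1-\zeta_I(t)$ at $0$. This gives the analytic continuation, which is independent of $s$ by
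the identity theorem. For $t>0$ we now have
\[
1-\zeta_I(t)=\int_{\Delta_{\le s}}\frac{(n+1)!\,t^{n+1}}{(1+|a|t)^{n+2}}\,da
+\sum_{N=0}^ng_N(s)\frac{t^N}{(1+st)^{N+1}}\quad.
\]
Fix $t>0$ and let $s\to\infty$. The integral increases to $F(t)$. The finite sum tends
to~$0$, because $g_N$ is a polynomial of degree $N$. This proves Theorem~\ref{thm:zeta}.
In particular $\rho_j=\sigma_j$ for all $j$, and Theorem~\ref{thm:class} is the defining
property of $\zeta_I(t)$ for $N=n$.
\end{proof}

\subsection{}\label{ss:rat}
We close with a complement, which is not needed above. Aluffi asks in~\cite{AluNO} whether
the properties of $\zeta_I(t)$ proved in~\cite{AluZeta} can be seen from $\Delta(I)$. The
cubes account for its rationality and its possible poles. We do not recover the
nonnegativity of the coefficients of its numerator.

\begin{prop}
If $I$ is generated by forms of degrees $d_0,\dots,d_r$, then
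$F(t)\prod_i(1+d_it)$ is a polynomial of degree at most $r$.
\end{prop}

\begin{proof}
By~\eqref{eq:values} and the Hilbert-Serre theorem for the bigraded algebra
$\bigoplus_kI^k$,
\[
G(x,y):=\sum_{k\ge0}\sum_{\gamma\in\Gamma_k}x^{|\gamma|}y^k
=\frac{P(x,y)}{(1-x)^{n+1}\prod_i(1-x^{d_i}y)}
\]
for a polynomial $P$. Fix $t>0$, and put $x=e^{-\eps t}$, $y=e^{-\eps}$ with $\eps>0$.
Integrating cube by cube,
\[
G(x,y)\cdot y\int_Qx^{|q|}\,dq
=\int_\Delta\ \sum_{k\,:\,(k+1)a\in\Gamma_k+Q}(k+1)^{n+1}e^{-\eps(k+1)(1+|a|t)}\,da\quad.
\]
By Lemma~\ref{lem:cubes}, for almost every $a$ the sum omits only finitely many $k$. The
function $w^{n+2}\sum_{k\ge1}k^{n+1}e^{-kw}$ is bounded for $w>0$ and tends to $(n+1)!$ as
$w\to0$. Since $F(t)$ is finite, dominated convergence gives
$\eps^{n+2}G(x,y)\to F(t)/t^{n+1}$ as $\eps\to0$. Equivalently,
\[
F(t)\prod_i(1+d_it)=\lim_{\eps\to0}\eps^{-r}P(e^{-\eps t},e^{-\eps})\quad.
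\]
This limit, being finite, is the coefficient of $\eps^r$ in $P(e^{-\eps t},e^{-\eps})$,
which is a polynomial in $t$ of degree at most $r$.
\end{proof}

\begin{thebibliography}{Alu17b}

\bibitem[Alu03]{AluComp}
P.~Aluffi, {\em Computing characteristic classes of projective schemes,\/}
J. Symbolic Comput. {\bf 35} (2003), 3--19.

\bibitem[Alu16]{AluPoly}
P.~Aluffi, {\em Segre classes as integrals over polytopes,\/}
J. Eur. Math. Soc. {\bf 18} (2016), 2849--2863.

\bibitem[Alu17a]{AluZeta}
P.~Aluffi, {\em The Segre zeta function of an ideal,\/}
Adv. Math. {\bf 320} (2017), 1201--1226.

\bibitem[Alu17b]{AluTens}
P.~Aluffi, {\em Tensored Segre classes,\/}
J. Pure Appl. Algebra {\bf 221} (2017); arXiv:1605.09393.

\bibitem[Alu18]{AluNO}
P.~Aluffi, {\em Newton-Okounkov bodies and Segre classes,\/} arXiv:1809.07344.

\bibitem[DRT23]{DRT}
S.~Das, S.~Roy, V.~Trivedi, {\em Density functions for epsilon multiplicity and families of
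ideals,\/} arXiv:2311.17679.

\bibitem[DT26]{DT}
S.~Das, H.~L.~Truong, {\em Density functions for filtrations of graded ideals,\/}
arXiv:2609.18335.

\bibitem[Ful84]{Ful}
W.~Fulton, {\em Intersection theory,\/} Springer-Verlag, Berlin, 1984.

\bibitem[KK12]{KK}
K.~Kaveh, A.~G.~Khovanskii, {\em Newton-Okounkov bodies, semigroups of integral points,
graded algebras and intersection theory,\/} Ann. of Math. (2) {\bf 176} (2012), 925--978.

\bibitem[LM09]{LM}
R.~Lazarsfeld, M.~Musta{\c{t}}{\u{a}}, {\em Convex bodies associated to linear series,\/}
Ann. Sci. \'Ec. Norm. Sup\'er. (4) {\bf 42} (2009), 783--835.

\bibitem[WN14]{WN}
D.~Witt Nystr\"om, {\em Transforming metrics on a line bundle to the Okounkov body,\/}
Ann. Sci. \'Ec. Norm. Sup\'er. (4) {\bf 47} (2014); arXiv:0903.5167.

\end{thebibliography}

\end{document}
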